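\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\OC{{\overline{\mathbb C}}}
\newcommand\OR{{\overline{\mathbb R}}}
\newcommand\OD{{\overline{\mathbb D}}}
\newcommand\cL{{\mathcal L}}
\newcommand\cW{{\mathcal W}}
\newcommand\cF{{\mathcal F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mod}{mod}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Every net has a parabolic labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every net in the plane is homeomorphic to the preimage
of the extended real line under a function that is meromorphic in the
whole plane and has only real singular values. Thus the combinatorics
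of a net never forces hyperbolic type. This settles the hyperbolic
half of the type problem for nets, which goes back to Vinberg, and
extends Thurston's description of the shapes of rational functions to
meromorphic functions in the plane. We also find a sharp growth
condition under which a net forces parabolic type. This answers a
question of Geyer and Merenkov.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

An open simply connected Riemann surface is \emph{parabolic} if it can
be mapped conformally onto the plane $\C$. Otherwise it can be mapped
onto the unit disc $\D$, and it is \emph{hyperbolic}. The type problem
asks which case occurs for a surface that is given geometrically. We
study how much of the answer is decided by combinatorics.

Let $\psi$ be a continuous, open and discrete map from a surface $X$,
homeomorphic to $\R^2$, to the sphere $\OC$. One calls $(X,\psi)$ a
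\emph{surface spread over the sphere}, and gives $X$ the conformal
structure that makes $\psi$ holomorphic. The limits of $\psi$ along
curves that leave every compact set are its \emph{asymptotic values}.
These and the critical values are its \emph{singular values}.
Vinberg's class $\mathcal V$~\cite{Vi} consists of the surfaces whose
singular values lie on $\OR=\R\cup\{\infty\}$. Such a surface is glued
from hemispheres, and the graph $\psi^{-1}(\OR)$ is the gluing pattern.

To describe these patterns without reference to $\psi$, call a
nonempty closed set $N\subset\R^2$ a \emph{checkerboard} if it has the
following two properties. Near each of its points it is topologically
the set $\{\operatorname{Im}z^k=0\}$ near $0$, for some $k\ge1$; and
the components of $\R^2\setminus N$, called \emph{cells}, are simply
connected. The points with $k\geq2$ are the \emph{vertices}, and they
divide $N$ into open arcs, the \emph{edges}. We allow $N$ to be
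disconnected, edges to be unbounded, and the set $E(F)$ of edges of a
cell $F$ to be infinite. The cells can be colored black and white so
that each edge separates the two colors. The \emph{dual graph} has a
node for each cell and an edge for each edge of $N$. It is connected
and bipartite. Two checkerboards are \emph{homeomorphic} if a
homeomorphism of the plane takes one to the other.

A \emph{labeling} of $N$ is a positive function $w$ on the edges with
\begin{equation}\label{E:sum}
\sum_{e\in E(F)}w(e)=1\qquad\text{for every cell }F.
\end{equation}
It defines a surface $(X_w,\psi_w)$ of class $\mathcal V$, for which
$\psi_w^{-1}(\OR)=N$ and each edge $e$ is mapped onto an arc of
spherical length $2\pi w(e)$. We call $w$ parabolic or hyperbolic
according to the type of $X_w$. A \emph{net} is a checkerboard that
has a labeling. For example, a pair of parallel lines is a
checkerboard but not a net.

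The general problem, stated in~\cite{GM} and by Eremenko~\cite{ErN},
is to decide when all labelings of a net have the same type.
MacLane~\cite{Ma} and Vinberg~\cite{Vi} proved that a labeling of
$\cos^{-1}(\R)$ is parabolic if all unbounded edges end over $\infty$.
Vinberg asked about the square grid, and Geyer and Merenkov~\cite{GM}
found a hyperbolic labeling of it. Iofin~\cite{Io} has shown that
certain random labelings of the square grid are almost surely
parabolic.

One would expect a sufficiently ramified net, such as a regular
tessellation of the hyperbolic plane, to have only hyperbolic
labelings. Our main result is that no net has this property.

\begin{theorem}\label{T:main}
For a checkerboard $N$ the following are equivalent.
\begin{enumerate}
\item[(a)] $N$ is homeomorphic to $f^{-1}(\OR)$, where $f$ is
meromorphic in $\C$ and all its singular values lie on $\OR$.
\item[(b)] $N$ is homeomorphic to $f^{-1}(\gamma)$, where $f$ is
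meromorphic in $\C$ and all its singular values lie on a Jordan curve
$\gamma\subset\OC$.
\item[(c)] Every edge of the dual graph belongs to a perfect matching.
\item[(d)] $N$ is a net.
\end{enumerate}
For every net, the parabolic labelings contain a dense $G_\delta$
subset of the space of all labelings, with the topology of pointwise
convergence. If $\psi_w$ omits a value for some labeling $w$, then the
function in \textup{(a)} can be chosen entire.
\end{theorem}

So a net determines the type if and only if it has no hyperbolic
labeling. To give an example, the net of the modular function is the
Farey tessellation. By Theorem~\ref{T:main} it is also the net of a
locally univalent entire function.

Theorem~\ref{T:main} also answers the transcendental case of a
question of W.~Thurston, who asked for the shapes of rational
functions. He characterized the preimages of a Jordan curve through
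the critical values of a generic rational function by balance
conditions, using the marriage theorem. See Koch and Tan
Lei~\cite{KT}, and \cite{La,Na} for later work. Alvarez-Parrilla and
Muci\~no-Raymundo~\cite{AM} gave conditions of this kind for functions
with finitely many singular values. For infinite graphs their result
does not decide whether the function is defined in $\C$ or in $\D$.
In the plane we obtain the following balance condition.

\begin{corollary}\label{C:Hall}
Let $N$ be a checkerboard with infinitely many cells, each having
finitely many edges. Then \textup{(a)} holds if and only if every
finite nonempty set $A$ of cells of one color is adjacent to more than
$|A|$ cells.
\end{corollary}

In~\cite{ErN} the problem is posed for surfaces without asymptotic
values, with an arbitrary Jordan curve in place of $\OR$. A
homeomorphism of the sphere takes this curve to $\OR$. In this setting
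too no net forces hyperbolic type, and the function may grow as slowly
as a transcendental function can. We write $T(r,f)$ for the Nevanlinna
characteristic.

\begin{theorem}\label{T:slow}
Let $(X,\psi)\in\mathcal V$ have no asymptotic values, and let
$\varphi(r)$ increase to $\infty$. Then there is a meromorphic
function $f$ in $\C$, with critical values in $\OR$ and no asymptotic
values, such that $f^{-1}(\OR)$ is homeomorphic to $\psi^{-1}(\OR)$ and
$T(r,f)\le\varphi(r)\log r$ for all large $r$.
\end{theorem}

This applies to every tessellation of the hyperbolic plane by regular
$p$-gons with an even number of them at each vertex, since the
constant labeling $1/p$ gives a surface without asymptotic values.

We now turn to nets that force parabolic type. Fix a cell $F_0$, and
let $V(n)$ be the sum of $|E(F)|$ over the cells $F$ within distance
$n$ of $F_0$ in the dual graph.

\begin{theorem}\label{T:growth}
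If every cell of a net has finitely many edges and
$\sum_n1/V(n)=\infty$, then all labelings of the net are parabolic.
On the other hand, if $\sigma(n)\ge1$ is nondecreasing and
$\sum_n1/(n\sigma(n))<\infty$, then some net with $V(n)=O(n\sigma(n))$
has a hyperbolic labeling.
\end{theorem}

The dual graph of the cosine net is a ladder, so $V(n)=O(n)$. Hence
this net is parabolic also when its edges end over different values in
the upper and lower half-planes. This answers the second question
in~\cite{GM}. For surfaces with finitely many singular values,
criteria of this form are classical, and so are the examples showing
their sharpness; see \cite[Chapter~XII]{Ne}. The point of
Theorem~\ref{T:growth} is that the singular values may be distributed
on $\OR$ in any way.

The proof of Theorem~\ref{T:main} has three parts. In
Section~\ref{S:deg} we allow labels to vanish and show that a capacity
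attached to a labeling is upper semicontinuous. In
Section~\ref{S:growth} we show that slow growth makes this capacity
zero, using a version of Kobayashi's metric (see~\cite{Ne}). The main
step is in Section~\ref{S:collapse}, where we approximate an arbitrary
labeling by degenerate labelings of linear growth.
Theorem~\ref{T:slow} is proved in Section~\ref{S:noasym}. Parabolic
surfaces have been built before by approximation with surfaces having
finitely many singularities, notably by Volkovyski\u\i~\cite{Vo}; see
\cite[Section~3]{ErS}. Here this has to be done within an arbitrary
prescribed net. Our use of shortest directed paths for this purpose is
modeled on Thurston's extremal height functions for tilings~\cite{Th}.

We do not obtain a necessary and sufficient combinatorial condition
for the existence of a hyperbolic labeling. By Theorem~\ref{T:main},
this is what remains of the general problem.

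\section{Degenerate labelings}\label{S:deg}

From now on we rotate the sphere so that $\OR$ becomes the unit circle
$\T$, and we normalize the length of $\T$ to be $1$. Let $N$ be a
checkerboard with edge set $E$. Direct each edge so that the black
cell is on its left. A \emph{weak labeling} is a function
$w\colon E\to[0,1]$ satisfying~\eqref{E:sum}. The weak labelings form
a convex set $\cW\subset[0,1]^E$, which carries the product topology.
Let $\cL\subset\cW$ be the set of labelings. It is a $G_\delta$ subset
of $[0,1]^E$, because the sums in~\eqref{E:sum} are lower
semicontinuous. So Baire's theorem holds in $\cL$ and in its
relatively closed subsets.

Cutting the plane along $N$ turns a cell $F$ into a simply connected
bordered surface. After adding the ends of this surface we get a
closed disc $\widehat F$. The edges of $F$ are disjoint, coherently
directed open arcs of the circle $\partial\widehat F$, and their union
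is dense. Every other point of this circle is an end or comes from a
vertex.

Parametrize each edge by $(0,1)$ once and for all. Given $w\in\cW$,
spread the mass $w(e)$ uniformly over $e$. Integrating this measure
along $\partial\widehat F$ in the direction of the edges gives a
continuous monotone map $\theta_F\colon\partial\widehat F\to\T$,
defined up to rotation. We choose the rotations so that
$\theta_F=\theta_{F'}$ on every edge separating cells $F$ and $F'$.
This is possible by the monodromy theorem. Indeed, crossing an edge
determines the next map, and going around a vertex leads back to the
same map, since the value at the vertex does not change. We normalize
by sending a fixed point of a fixed edge to $1$.

For $e\in E(F)$ put $I_w(e)=\theta_F(e)$ if $w(e)>0$, and
$I_w(e)=\emptyset$ otherwise. For each $F$ these are disjoint open
arcs of lengths $w(e)$, so the closed set
\[
\Sigma_F=\T\setminus\bigcup_{e\in E(F)}I_w(e)
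\]
has length zero. The endpoints of $\theta_F(e)$ depend continuously on
$w\in\cW$. To see this, follow a fixed chain of cells from the
normalizing point to $e$. The position of an endpoint is a finite sum
of expressions $\sum_{e'\in E(F')}c_{e'}w(e')$, where the
$c_{e'}\in[0,1]$ do not depend on $w$. These are continuous, because
pointwise convergence of probability vectors to a probability vector
implies convergence in $\ell^1$.

If $w\in\cL$, then each $\theta_F$ is a homeomorphism. Extend it to a
homeomorphism of $\widehat F$ onto $\OD$ if $F$ is black, and onto
$\OC\setminus\D$ if $F$ is white. The extensions fit together to a
continuous, open and discrete map $\psi_w\colon\R^2\to\OC$ whose
singular values lie on $\T$. This defines $(X_w,\psi_w)$. After
reflecting the white cells in $\T$, we may regard $X_w$ without its
vertices as a union of copies of $\D$, one for each cell, glued by the
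identity along the arcs $I_w(e)$.

A \emph{test function} for $w\in\cW$ is a family $u=(u_F)$ of
Lipschitz functions $u_F\colon\OD\to\R$, indexed by the cells, such
that
\begin{enumerate}
\item[(i)] $u_F\equiv0$ for all but finitely many $F$, and
$u_{F_0}(z)=1$ for $|z|\le1/2$;
\item[(ii)] $\supp u_F\cap\Sigma_F=\emptyset$ for every $F$;
\item[(iii)] $u_F=u_{F'}$ on $I_w(e)$ whenever $e$ separates $F$ and $F'$.
\end{enumerate}
Put $D(u)=\sum_F\int_\D|\nabla u_F|^2$. The \emph{capacity} $c(w)$ is
the infimum of $D(u)$ over all test functions for $w$.

\begin{lemma}\label{L:usc}
The function $c$ is upper semicontinuous on $\cW$. If $w\in\cL$ and
$c(w)=0$, then $w$ is parabolic.
\end{lemma}

{\sc Proof.} For the first claim we show that a test function $u$ for
$w$ is also a test function for every $w'\in\cW$ close to $w$. By (i)
and (ii), the sets $K_{F,e}=\supp u_F\cap I_w(e)$, $e\in E(F)$, are
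compact, and only finitely many of them are nonempty. So for $w'$
close to $w$ we have $K_{F,e}\subset I_{w'}(e)$ for all $F$ and $e$.
This gives (ii) for $w'$. To check (iii), let $z\in I_{w'}(e)$, and
suppose that one of the two values, say $u_F(z)$, is not zero. Then
$z\in K_{F,e'}\subset I_{w'}(e')$ for some $e'\in E(F)$. Since the
arcs are disjoint, $e'=e$. Hence $z\in I_w(e)$ and
$u_F(z)=u_{F'}(z)$.

If $w\in\cL$, a test function defines a locally Lipschitz function on
$X_w$ with compact support and Dirichlet integral $D(u)$, equal to $1$
on a fixed closed disc. On a hyperbolic surface the Dirichlet
integrals of such functions have a positive lower bound. \qed

\section{Nets of slow growth}\label{S:growth}

For $w\in\cW$ let $\Gamma_w$ be the subgraph of the dual graph formed
by the edges with $w(e)>0$. Let $\deg_wF$ be the degree of $F$ in
$\Gamma_w$, and let $n(F)\le\infty$ be its distance from $F_0$ in
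$\Gamma_w$. Put $V_w(n)=\sum_{n(F)\le n}\deg_wF$.

\begin{lemma}\label{L:growth}
If $w\in\cW$, the graph $\Gamma_w$ is locally finite, and
$\sum_n1/V_w(n)=\infty$, then $c(w)=0$.
\end{lemma}

{\sc Proof.} We take $u_F\equiv0$ if $n(F)=\infty$, and consider only
the other cells. The set $\Sigma_F$ consists of $\deg_wF$ points. On
$\OD\setminus\Sigma_F$ define
\[
r_F(z)=\dist(z,\Sigma_F),\qquad \chi_F(z)=1-\frac{1-|z|}{r_F(z)},
\]
using the Euclidean distance. Then $0\le\chi_F\le1$ and
$|\nabla\chi_F|\le2/r_F$. Moreover, $\chi_F=1$ on the arcs $I_w(e)$,
and $\chi_F=0$ on the radii that end in $\Sigma_F$. These radii cut
the disc into sectors. In the sector over $I_w(e)$, where $e$
separates $F$ from $F'$, put
\[
m_F=n(F)+\tfrac12\bigl(n(F')-n(F)\bigr)\chi_F,\qquad
\tau_F=\max\bigl(m_F,\log(2/r_F)\bigr).
\]
The function $\tau_F$ is locally Lipschitz on $\OD\setminus\Sigma_F$,
and $|\nabla\tau_F|\le1/r_F$ almost everywhere. On $I_w(e)$ we have
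$m_F=(n(F)+n(F'))/2$, and $r_F$ is the distance to the nearer endpoint
of $I_w(e)$. So $\tau_F=\tau_{F'}$ there.

Let $t$ be a positive integer. Where $\tau_F\le t$, we have
$n(F)\le t$ and $r_F\ge2e^{-t}$. Therefore
\begin{equation}\label{E:area}
\sum_F\int_{\tau_F\le t}|\nabla\tau_F|^2
\le\sum_{n(F)\le t}\ \sum_{x\in\Sigma_F}\ 
\int_{2e^{-t}\le|z-x|\le2}\frac{dA(z)}{|z-x|^2}
=2\pi t\,V_w(t).
\end{equation}
Put $s_K=\sum_{k=2}^K2^k/V_w(2^k)$. By the condensation test,
$s_K\to\infty$. Let $\eta$ be the continuous function that equals $1$
on $(-\infty,2]$, equals $0$ on $[2^K,\infty)$, and decreases linearly
by $p_k=2^k/(s_KV_w(2^k))$ on $[2^{k-1},2^k]$ for $2\le k\le K$. Since
$\tau_{F_0}\le\log4<2$ for $|z|\le1/2$, the functions
$u_F=\eta\circ\tau_F$, extended by zero to $\Sigma_F$, form a test
function. By~\eqref{E:area},
\[
D(u)\le\sum_{k=2}^K\frac{p_k^2}{4^{k-1}}\,2\pi\,2^kV_w(2^k)
=\frac{8\pi}{s_K},
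\]
which tends to zero. \qed

\medskip
{\sc Proof of Theorem~\ref{T:growth}.} For a labeling $w$ we have
$V_w=V$, so the first claim follows from Lemmas~\ref{L:usc}
and~\ref{L:growth}.

For the second, let $\ell_k$ be the least odd positive integer with
$\sigma(\ell_k)\ge2^k$. Since $\sigma(n)<2^k$ for $n\le\ell_k-2$, we have
$\sum_k2^{-k}\sum_{n\le\ell_k-2}1/n\le\sum_n2/(n\sigma(n))$. Hence
\begin{equation}\label{E:conv}
\sum_{k\ge1}2^{-k}\log(\ell_k+1)<\infty.
\end{equation}
Take the Farey tessellation of the open disc, whose dual graph is the
trivalent tree, and choose a triangle $F_0$ as the root. Replace each
of the $3\cdot2^{k-1}$ edges of generation $k$ by $\ell_k$ parallel
copies, labeled $1/3,2/3,1/3,\dots,1/3$. This gives a net with a
labeling $w$. Its dual graph is a tree made of paths of lengths
$\ell_k$. If the sphere of radius $n\geq1$ lies in generation $k$,
then $k=1$ or $n>\ell_{k-1}$. So this sphere has
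$3\cdot2^{k-1}\le3\sigma(n)$ nodes, and $V(n)=O(n\sigma(n))$.

Let $u$ be a test function, and let $a_F$ be the mean of $u_F$ over
$|z|\le1/2$. Consider a path $P$ of generation $k$, joining triangles
$F$ and $F'$, and let $D_P$ be the Dirichlet integral of $u$ over its
$\ell_k+1$ cells. The arcs of all edges in $P$ have the same two
endpoints $x,y$. A branch of $\log((\psi_w-x)/(\psi_w-y))$ maps the
union of these cells and edges onto a horizontal strip of width
$\pi(\ell_k+1)$, and it sends the centers of $F$ and $F'$ to the
imaginary axis. Join these two points by a chain of
$O(\log(\ell_k+1))$ overlapping squares in the strip, with bounded
overlap, whose sizes first grow and then shrink geometrically. The
Poincar\'e and Cauchy--Schwarz inequalities give
$|a_F-a_{F'}|^2\le C\log(\ell_k+1)D_P$, where $C$ denotes absolute
constants. Along each ray from the root, $a_F$ goes from $1$ to $0$.
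We average over the rays and use that each cell lies in at most three
paths:
\[
1\le C\sum_P2^{-k(P)}\bigl(\log(\ell_{k(P)}+1)D_P\bigr)^{1/2}
\le C\Bigl(\sum_k2^{-k}\log(\ell_k+1)\Bigr)^{1/2}D(u)^{1/2}.
\]
By~\eqref{E:conv}, $c(w)>0$. This net has no vertices, so every smooth
function on $X_w$ with compact support that equals $1$ on the central
disc of $F_0$ is a test function. Hence $X_w$ is hyperbolic.
\hfill\qed(Theorem~\ref{T:growth})

\section{Collapsing a net}\label{S:collapse}

In this section we keep a labeling almost unchanged on finitely many
cells, and shrink so many other edges to points that only finitely
many logarithmic ends remain attached to these cells.

\begin{theorem}\label{T:approx}
Let $w$ be a labeling, $\cF$ a finite nonempty set of cells, and
$q\ge3$ an integer. Then there is a weak labeling $w'$ such that
\begin{enumerate}
\item $|w'(e)-w(e)|\le1/q$ for all edges $e$ of cells in $\cF$;
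\item $\deg_{w'}F\le q$ for all cells $F$, and $\deg_{w'}F\le2$ for
all but finitely many.
\end{enumerate}
\end{theorem}

Before proving this we derive the consequence that we need.

\begin{corollary}\label{C:generic}
For every net, $\{w\in\cL:c(w)=0\}$ is a dense $G_\delta$ subset of $\cL$.
\end{corollary}

{\sc Proof.} By Lemma~\ref{L:usc} the sets $\{w\in\cL:c(w)<1/m\}$ are
open. By Baire's theorem it suffices to show that they are dense.
Every open neighborhood of a labeling $w$ in $\cW$ contains a weak
labeling $w'$ with property (2). For large $n$, a node at distance $n$
from $F_0$ in $\Gamma_{w'}$ has at most one neighbor at distance
$n+1$. So $V_{w'}(n)=O(n)$, and $c(w')=0$ by Lemma~\ref{L:growth}. For
$0<t\le1$ the function $(1-t)w'+tw$ is a labeling. If $t$ is small, it
lies in the given neighborhood, and its capacity is less than $1/m$ by
Lemma~\ref{L:usc}. \qed

\medskip
{\sc Proof of Theorem~\ref{T:approx}.} The set $\bigcup_F\Sigma_F$ has
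length zero. So we can choose $q$ equally spaced points $x_j\in\T$,
$j\in\Z/q\Z$, outside this set, numbered counterclockwise. The rays
from $0$ to $\infty$ through these points cut the sphere into open
lunes. Let $\Lambda_j$ be the lune between $x_j$ and $x_{j+1}$. A
component $R$ of $\psi_w^{-1}(\Lambda_j)$ will be called a
\emph{region}, and we write $j(R)=j$. A cell $F$ has a \emph{center}
$o_F$ lying over $0$ or $\infty$. The preimages of the rays cut $F$
into $q$ sectors with apex $o_F$. Let $R_j(F)$ be the region that
contains the sector over $\Lambda_j$.

The points lying over the $x_j$ will be called \emph{gates}. They lie
on edges, and every cell has exactly one gate over each $x_j$ on its
boundary. If a gate $g$ over $x_j$ lies between $F$ and $F'$, then
$R_{j-1}(F)=R_{j-1}(F')$ and $R_j(F)=R_j(F')$. We regard $g$ as an
arrow from the first of these regions to the second. The lift of the
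ray through $g$ is an open arc $\gamma_g$ from $o_F$ to $o_{F'}$,
which has these two regions on its two sides.

We have made the set of regions into a directed graph. Each cell gives
a directed cycle of length $q$, and each region lies on such a cycle.
The cycles of adjacent cells have a region in common. Since the dual
graph is connected, every region can be reached from every other one
by a directed path.

Let $S$ be the finite set of regions that meet cells of $\cF$. Let
$d(R)$ be the least number of arrows in a directed path from $S$ to
$R$. For a gate $g$ from $R$ to $R'$, and for an edge $e$, put
\[
k(g)=1+d(R)-d(R'),\qquad w'(e)=\frac1q\sum_{g\in e}k(g).
\]
The numbers $k(g)$ are nonnegative integers, and their sum over the
gates of any cell is $q$. So $w'$ is a weak labeling, and
$\deg_{w'}F\le q$. For the gates of a cell in $\cF$ we have $k(g)=1$.
The number of gates on $e$ differs from $qw(e)$ by at most $1$, and
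this proves (1).

Define the \emph{residue} of a region $R$ to be $j(R)-d(R)\in\Z/q\Z$.
Along an arrow $g$ the residue increases by $k(g)$. Around a cell
these increments are nonnegative and add up to $q$. Hence the number
of gates of $F$ with $k(g)>0$ equals the number of distinct residues
among the regions $R_j(F)$. To prove (2), it remains to show that only
finitely many cells have three or more residues.

For each $R\notin S$ choose one arrow into $R$ from a region at
distance $d(R)-1$. Following the chosen arrows backwards leads from
any region to a region in $S$, its \emph{root}. The chosen arrows have
$k(g)=0$, so a region with root $s$ has residue $j(s)$. For $s\in S$
let $U_s$ be the union of all regions with root $s$ and of the arcs
$\gamma_g$ of the chosen arrows between them. The sets $U_s$ are
pairwise disjoint domains in the plane, and they contain no centers.

A cell with three residues has sectors in three different domains
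$U_s$. Suppose that three cells have sectors in the same three
domains. Their centers are accessible from each of these domains, so
in each domain we can join a point to the three centers by arcs that
are otherwise disjoint. This embeds the graph $K_{3,3}$ in the plane,
which is impossible. So at most $2\binom{|S|}{3}$ cells have three or
more residues. \hfill\qed(Theorem~\ref{T:approx})

\medskip
{\sc Proof of Theorem~\ref{T:main}.} By Corollary~\ref{C:generic} and
Lemma~\ref{L:usc}, the parabolic labelings of a net contain a dense
$G_\delta$ set. If $w$ is one of them, the composition of $\psi_w$
with a conformal map $\C\to X_w$ gives (a). So (d) implies (a), and
clearly (a) implies (b).

Assume (b), and identify $N$ with $f^{-1}(\gamma)$. Since $f$ is a
covering over $\OC\setminus\gamma$, it maps each cell $F$ conformally
onto a component $\Omega$ of $\OC\setminus\gamma$. It is also
injective on the union of the edges of $F$, because two points there
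with the same image would give two points of $F$ with the same image.
So the images of these edges are disjoint open arcs of $\gamma$. We
claim that their union is dense. A conformal map
$\kappa\colon\D\to\Omega$ extends to a homeomorphism of the closures.
The univalent function $(f|_F)^{-1}\circ\kappa$ has a finite radial
limit at almost every $\zeta\in\T$ \cite[Chapter~1]{Po}. This limit is
a point of $\partial F$ over $\kappa(\zeta)$, and it is a vertex for
at most countably many $\zeta$. The claim follows. Given an edge $e$,
Baire's theorem now provides a point $x\in f(e)$ that is covered by an
edge of every cell. The edges whose images contain $x$ form a perfect
matching that contains $e$. This proves (c).

Assume (c). For each edge $e$ let $M_e$ be the indicator function of a
perfect matching that contains $e$. Choose numbers $t_e>0$ with sum
$1$. Then $\sum_et_eM_e$ is a labeling, which proves (d).

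It remains to treat entire functions. Suppose that $\psi_{w_0}$ omits
a value. This value lies on $\T$, and for each cell $F$ it is the
image under $\theta_F$ of an end $\xi_F\in\partial\widehat F$. Order
$E(F)$ linearly, starting from $\xi_F$ and following the direction of
the edges. For $w\in\cW$ let $b_w(F,e)$ be the sum of $w$ over the
edges that precede $e$ in $E(F)$. Let $\cW_*$ be the set of $w\in\cW$
such that
\[
b_w(F,e)=b_w(F',e)\quad\text{whenever $e$ separates $F$ and $F'$.}
\]
This set is convex and closed in $\cW$, and it contains $w_0$. If
$w\in\cW_*\cap\cL$, then $x_*=\theta_F(\xi_F)$ does not depend on $F$,
so $\psi_w$ omits $x_*$. We show that for such $w$ the weak labeling
in Theorem~\ref{T:approx} can be chosen in $\cW_*$. The proof of
Corollary~\ref{C:generic} then gives a parabolic labeling in $\cW_*$,
and a M\"obius map taking $\T$ to $\OR$ and the omitted value to
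$\infty$ produces the entire function.

Number the points $x_j$ so that $x_*\in\Lambda_0$. Repeat the
construction of $w'$, but add to $S$ all regions over $\Lambda_0$.
As before, $w'$ is a weak labeling with (1) and $\deg_{w'}F\le q$.
Let $e$ separate $F$ and $F'$. The gates that precede $e$ on the
boundary of $F$ lie over $x_1,\dots,x_j$, where $0\le j\le q$ is the
same for $F$ and $F'$. Since $d(R_0(F))=0$, we get
$q\,b_{w'}(F,e)=j-d(R_j(F))$. The region $R_j(F)$ contains an initial
piece of $e$, so it equals $R_j(F')$. Thus $w'\in\cW_*$.

Now $S$ may be infinite, so (2) needs another look. A cell with three
residues has two different nonzero residues. Hence it has sectors in
two domains $U_s$, $U_{s'}$ with $j(s),j(s')\ne0$, and there are only
finitely many such pairs. These domains contain no region over
$\Lambda_0$, since each of those is its own root. The radius of $F$
from $o_F$ to $\xi_F$ lies over $\Lambda_0$ and tends to infinity in
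$\R^2$. So three cells with the same pair $s,s'$ would give an
embedding of $K_{3,3}$ in the sphere $\R^2\cup\{\infty\}$, with
$\infty$ in place of the third domain. This proves (2).
\hfill\qed(Theorem~\ref{T:main})

\medskip
{\sc Proof of Corollary~\ref{C:Hall}.} Suppose that $N$ has a
labeling, and let $B$ be the set of cells adjacent to $A$.
Summing~\eqref{E:sum} gives $|A|\le|B|$, with equality only if no edge
of the dual graph leaves $A\cup B$. This cannot happen in an infinite
connected graph. Conversely, assume the strict inequalities, and
delete from the dual graph the two endpoints of an edge $e$. In the
remaining locally finite graph, every finite set of nodes of one color
has at least as many neighbors as elements. By M.~Hall's
theorem~\cite{Ha}, each color can be matched into the other, and the
Schr\"oder--Bernstein construction gives a perfect matching. Adding
$e$ to it proves (c). \qed

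\section{Surfaces without asymptotic values}\label{S:noasym}

This section contains the proof of Theorem~\ref{T:slow}. We construct
the labeling explicitly, placing the vertices alternately near $1$ and
$-1$ on a sequence of shells.

The spherical length metric pulled back to $X$ is complete, since a
curve of finite length that leaves every compact set would give an
asymptotic value. By the Hopf--Rinow theorem, closed balls are
compact. Each cell is mapped homeomorphically onto a hemisphere, so it
has compact closure. Its boundary is therefore a finite directed
closed walk in $N=\psi^{-1}(\T)$, and the normalized lengths of the
edges form a labeling $w$. It follows also that $N$ has infinitely
many vertices, and that any vertex can be reached from any other by a
directed path.

Fix a vertex $v_1$, and let $d(v)$ be the least $w$-length of a
directed path from $v_1$ to $v$. Since balls are compact, the minimum
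is attained, and the sets $\{d\le t\}$ are finite. For an edge $e$
from $v$ to $v'$ put
\[
M(e)=w(e)+d(v)-d(v')\ge0.
\]
Then $M$ satisfies~\eqref{E:sum}. Its values are integers, because
$\psi(v)=e^{2\pi id(v)}\psi(v_1)$, so they are $0$ or $1$. Enumerate
the vertices as $v_1,v_2,\dots$ so that $d$ is nondecreasing. An edge
with $M(e)=0$ leads from a smaller index to a larger one. A shortest
path from $v_1$ to $v_2$ consists of a single edge.

Put $A_n=\{v_j:j\le j_n\}$, where $1=j_0<j_1<\cdots$ are chosen so
that a cell with one vertex in $A_n$ has all its vertices in
$A_{n+1}$. Let $\nu(v)$ be the least $n$ with $v\in A_n$. On the
vertices of a cell, $\nu$ takes one value or two consecutive values.
Take numbers $1/8>\epsilon_1>\epsilon_2>\cdots>0$, to be specified
later, and define
\[
h(v_j)=\tfrac12\nu(v_j)-\epsilon_j,\qquad
\tilde w(e)=M(e)+h(v')-h(v).
\]
Again \eqref{E:sum} holds. If $M(e)=0$, then $\tilde w(e)>0$ because
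$h(v_j)$ increases strictly with $j$. If $M(e)=1$, then
$\tilde w(e)>1-\frac12-\frac18$. So $\tilde w$ is a labeling. After a
rotation, $\psi_{\tilde w}(v)=e^{2\pi ih(v)}$ for all vertices $v$.

For $n\ge1$ say that a cell has \emph{level} $n$ if $\nu$ takes both
values $n$ and $n+1$ on its vertices. There are finitely many such
cells. Fill in the holes of the union of their closures, and let $a_n$
be the number of cells in the resulting compact set. The numbers $a_n$
do not depend on the $\epsilon_j$.

Let $B_n$ be the annulus obtained by removing from the sphere the
closed caps of spherical radius $2\pi\epsilon_{j_{n-1}}<\pi/4$ about
$1$ and $-1$. For a cell of level $n$, the vertices in $A_n$ lie over
one cap, and the remaining vertices lie over the other. Hence exactly
two edges of the cell join $A_n$ to its complement. Each of them
covers one of the two arcs of $B_n\cap\T$, and the other edges lie
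over the caps. Conversely, both cells next to an edge that joins $A_n$
to its complement have level $n$. So these edges arrange the cells of
level $n$ into disjoint cycles. For each cycle, the part of its cells
and edges that lies over $B_n$ is an annulus, which covers $B_n$ with
degree at most $a_n$.

Each edge joining $A_n$ to its complement crosses exactly one of these
annuli, and it does so once. The other edges do not meet them. A path
in $N$ from $v_1$ to a distant vertex uses an odd number of edges of
the first kind. It therefore crosses some annulus $Q_n$ an odd number
of times. The bounded complementary component $H_n$ of $Q_n$ then
contains $v_1$. It also contains $v_2$, because the edge from $v_1$ to
$v_2$ has both endpoints in $A_n$. With the normalization
$\Mod\{1<|z|<R\}=\log R$, we have $\Mod Q_n\ge(\Mod B_n)/a_n$.

Choose $1<\rho_1<\rho_2<\cdots$ tending to $\infty$ with
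$\varphi(\rho_n)\ge a_{n+1}$. Then let the $\epsilon_j$ decrease so
fast that
\begin{equation}\label{E:mod}
\Mod Q_n>\log\bigl(16(\rho_n+1)\bigr)\qquad\text{for all }n\ge1.
\end{equation}
Identify $X_{\tilde w}$ conformally with a disc $\{|z|<R\}$,
$R\le\infty$, so that $v_1=0$ and $v_2=1$, and write $f$ for
$\psi_{\tilde w}$ in this coordinate. By Teichm\"uller's theorem
\cite[Chapter~4]{Ah}, an annulus that separates $\{0,1\}$ from
$\{z,\infty\}$ has modulus at most $\log(16(|z|+1))$. So
\eqref{E:mod} gives
\[
\{|z|\le\rho_n\}\subset Q_n\cup H_n.
\]
In particular $R=\infty$, and $f$ is meromorphic in $\C$.

Let $\alpha(r)$ be the spherical area covered by $f$ on $\{|z|\le r\}$,
counted with multiplicity and divided by $4\pi$. Each cell contributes
at most $1/2$. So for $\rho_n\le r\le\rho_{n+1}$ we have
$\alpha(r)\le a_{n+1}/2\le\varphi(r)/2$. The Ahlfors--Shimizu formula gives
\[
T(r,f)=\int_0^r\frac{\alpha(t)}{t}\,dt+O(1)
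\le\tfrac12\varphi(r)\log r+O(1).
\]

Finally, a cell has at most one level, so the annuli $Q_n$ leave every
compact set. They all surround $0$. Hence every tail of a curve that
tends to infinity crosses some $Q_n$. The image of the crossing joins
the two caps, which are at spherical distance more than $\pi/2$. So
$f$ has no asymptotic values. Rotating $\T$ back to $\OR$ completes
the proof. \hfill\qed(Theorem~\ref{T:slow})

\end{document}
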